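\documentclass[twocolumn,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\stmt}[2]{\par\vspace{2mm}\noindent\textbf{#1.} \emph{#2}\par\vspace{1mm}}
\newcommand{\pf}{\par\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\par\vspace{2mm}}

\begin{document}

\title{Bump Measuring in Latent Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Anomaly searches can reveal $S$ signal events among $B\gg S^2$ background events, but they do not measure such a signal with guaranteed coverage.
We construct finite-sample confidence bands for its total yield and its spectrum in any observable, assuming that it forms a log-concave or heavier-tailed bump in a latent space.
The location, size and profile of the bump are unknown.
For an approximately flat latent background, the width of the bands is the smallest possible, up to a constant, at every sufficiently significant signal.
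For a known flat background, the measurement becomes consistent exactly at the discovery threshold, including its leading constant. All results are analytic.
\end{abstract}

\maketitle

\section{Introduction}

\noindent With no preferred model of new physics emerging from the LHC, searches that do not commit to a signal have become part of its programme.
They include autoencoder methods~\cite{AE}, weakly supervised and template methods~\cite{CWoLa,CATHODE,Sink}, and searches in the latent space of a normalising flow~\cite{LaCATHODE,RIDDLE}.
Recent work addresses the calibration of their significances~\cite{Conformal,WeightC}; see Ref.~\cite{Review} for a review.
It is harder to say what an excess consists of.
Bortolato, Dillon, Kamenik and Smolkovi\v c~\cite{BDKS} proposed to read this off a variational autoencoder (VAE) whose latent space is extended by the di-jet mass $m_{jj}$.
They found visible imprints of the signal at $S/B=1\%$.
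They left open how to characterise weaker signals, reconstruct the observables more accurately, and define signal windows.

Other approaches solve parts of this problem.
The sPlot technique and its generalisations~\cite{sPlot,COWs} give unbiased spectra, with errors of order $\sqrt B$.
A cut on an anomaly score reduces the errors, but its efficiency on an unknown signal is unknown, so only fiducial quantities are measured~\cite{WeightC}.
Fitted generative models~\cite{RANODE,GBI} give signal distributions and likelihood-based intervals, without a finite-sample coverage guarantee.
In statistics, Ref.~\cite{PatraSen} gives a finite-sample lower bound on the signal fraction, and Ref.~\cite{ZhouYao} gives point estimates for log-concave signals.

In this paper we show that a nearly empty shell around an excess in latent space bounds the signal everywhere outside it. This lets the data certify the efficiency of the cut. We obtain
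(i) two-sided bands for the full signal spectrum, valid at any sample size and for any background shape (Theorem~1);
(ii) a signal window that gives these bands the optimal width, signal by signal (Theorem~2); and
(iii) equality of the thresholds for characterisation and discovery (Theorem~3).
To our knowledge, no earlier method gives such guarantees for $S\ll\sqrt B$ without a parametric signal model.

The shell bound is a localised version of Borell's lemma~\cite{Borell} and adapts its proof.
Judging an interval at each individual function follows Ref.~\cite{CLX}.
Our stopping rule is related to Lepski's method and to Petrosian apertures in astronomy~\cite{Stop}.
The discovery threshold itself is of the familiar scan type~\cite{ADH}. What is new is that a certified measurement attains it.

\section{Data Model and Observables}

\noindent Each event $y$ has latent coordinates $z(y)\in\mathbb R^D$, given by an encoder that is trained on separate data and then frozen.
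The mass $m_{jj}$ may be one of the coordinates, as in Ref.~\cite{BDKS}.
The data form a Poisson process $N$ with intensity $\mu+\sigma$, where the background $\mu$ has total mass $B$ and the signal $\sigma$ has total mass $S$.
We identify a set $A\subset\mathbb R^D$ with the events mapped into it, and write $|A|$ for its volume.
For any real observable $\mathcal O$, not necessarily an input of the encoder, our target is the cumulative spectrum
\begin{equation}
\Sigma(t)=\sigma\{\mathcal O\le t\},\qquad \Sigma(\infty)=S .
\end{equation}

Sidebands, a generative model or simulation provide a background template.
This is an independent Poisson sample of intensity $\tau\mu_0$ with $\tau\ge1$.
We write $R$ for its counts divided by $\tau$, and $R=\mu_0$ if $\tau=\infty$.
Residual correlations with $m_{jj}$ and other mismodelling enter through a known tolerance $\delta\in[0,1]$,
\begin{equation}\label{tol}
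(1-\delta)\mu_0\le\mu\le(1+\delta)\mu_0 .
\end{equation}
The net count is $X=N-R$.

We use two standard bounds for a weighted Poisson sum $Y$ with variance $v$ and weights of modulus at most one~\cite{RB}.
Each fails with probability at most $e^{-x}$.
The first is Bernstein's inequality, $Y-\mathbb EY\le\sqrt{2vx}+x/3$.
The second, for non-negative weights, is $Y\ge \mathbb EY-\sqrt{2x\,\mathbb EY}$. It gives $\mathbb EY\le U(Y)$ with $U(Y)=(\sqrt{Y+x/2}+\sqrt{x/2})^2$.
Define
\begin{equation}
r_x(A)=\sqrt{2x\,U\!\big(N(A)+R(A)/\tau\big)}+\frac x3+\delta\,U\big(R(A)\big).
\end{equation}
The variance of $X(A)$ is the mean of $N(A)+R(A)/\tau$, and the bias of $X$ on any subset of $A$ is at most $\delta\mu_0(A)$.
The process $X(A\cap\{\mathcal O\le t\})$ has independent increments in $t$, so Doob's inequality extends Bernstein's bound to all $t$ at once.
Hence, with probability at least $1-4e^{-x}$,
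\begin{equation}\label{dev}
\sup_{t\le\infty}\big|(X-\sigma)(A\cap\{\mathcal O\le t\})\big|\le r_x(A).
\end{equation}
Applying Bernstein's inequality to the two arguments of $U$ gives, except with a further probability $2e^{-x}$,
\begin{equation}\label{size}
r_x(A)\le C\Big[\sqrt{x\,(\sigma+\mu_0)(A)}+x+\delta\mu_0(A)\Big],
\end{equation}
with an absolute constant $C$.

Lower bounds come from the usual two-point argument.
The Kullback--Leibler divergence between Poisson processes of intensities $\pi'$ and $\pi$ is at most
\begin{equation}\label{chi}
\chi=\int(d\pi'/d\pi-1)^2\,d\pi .
\end{equation}
If $\chi\le\alpha^2$, Pinsker's inequality bounds their total variation distance by $\alpha$.
An interval with coverage $1-\alpha$ under both then contains both yields with probability at least $1-3\alpha$.
We take $0<\alpha<1/3$ throughout.
The next statement is a simple case of known obstructions~\cite{Donoho,CaiLow}. It shows that some assumption on the signal is needed.

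\stmt{Proposition 1}{An interval for $S$ with coverage $1-\alpha$ for all signals has length at least $\alpha\sqrt B$ with probability at least $1-3\alpha$, at every signal. An estimator of $S$ that is unbiased for all signals has variance at least $B$.}

\pf The signal $\sigma+\kappa\mu$ has yield $S+\kappa B$ and $\chi\le\kappa^2B$.
Taking $\kappa=\alpha/\sqrt B$ proves the first claim.
The Chapman--Robbins bound on the variance is at least $\kappa^2B^2/(e^{\kappa^2B}-1)$, which tends to $B$ as $\kappa\to0$.\epf

For a flat latent background the added component is a constant pedestal, so assuming that the signal is unimodal does not help.\footnote{Fixing the mass line shape, as in sPlot, changes only the constant. Add $\kappa\phi\mu$ instead, where $\phi$ is the ratio of the signal and background mass densities. The variance bound becomes $B/\langle\phi^2\rangle$, where the background average $\langle\phi^2\rangle$ is of order one inside a mass window.}

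\section{Bumps in Latent Space}

\noindent A decoder that minimises the squared error returns the conditional mean of $\mathcal O$ given its inputs.
This mixes the signal and background means according to the local purity, so the imprint of a weak signal is small even when the signal is highly significant.
We use the latent space to isolate the signal instead.

Let $s(z)$ be the latent density of $\sigma$.
Fix $\nu>0$ and put $p=D+\nu$.
We call the signal a \emph{$\nu$-bump} if $s$ is bounded and
\begin{equation}
s^{-1/p}:\mathbb R^D\to(0,\infty]\quad\text{is convex}.
\end{equation}
These are convex measures in the sense of Borell, and the class grows as $\nu$ decreases.
It contains all log-concave densities, the limiting case that we denote by $\nu=\infty$.
It also contains Student densities with at least $\nu$ degrees of freedom, and it is closed under restriction to convex sets.
In one dimension the Cauchy form of the Breit--Wigner shape has $\nu=1$, and a Crystal Ball shape with power $n>1$ has $\nu=n-1$.

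The Borell--Brascamp--Lieb inequality~\cite{Borell,BL} states that, for Borel sets with $\sigma(A_0),\sigma(A_1)>0$ and $A\supset(1-t)A_0+tA_1$, $0\le t\le1$,
\begin{equation}\label{BBL}
\sigma(A)^{-1/\nu}\le(1-t)\,\sigma(A_0)^{-1/\nu}+t\,\sigma(A_1)^{-1/\nu}.
\end{equation}
For $\nu=\infty$ it reads $\sigma(A)\ge\sigma(A_0)^{1-t}\sigma(A_1)^t$.

A \emph{window} $E$ is a centrally symmetric convex body, and $tE$ is its dilation about its own centre.
Fix $\lambda\ge3$, with $\lambda>3$ if $\nu\le1$.
The \emph{shell} of $E$ is $E^+=\lambda E\setminus E$.
Let $\ell_1=1$ and $\ell_{k+1}=1+(\lambda-1)\ell_k/2$. For $0<q<a$ define
\begin{equation}
T(a,q)=\sum_{k\ge1}\big[\ell_k\,q^{-1/\nu}-(\ell_k-1)\,a^{-1/\nu}\big]^{-\nu},
\end{equation}
with summand $a(q/a)^{\ell_k}$ if $\nu=\infty$.
Set $T(a,0)=0$ for $a>0$, and $T(a,q)=\infty$ for $q\ge a$.
The function $T$ decreases with $a$ and increases with $q$.

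\stmt{Lemma 1 (shell bound)}{For every $\nu$-bump and every window,
\[\sigma(E^c)\le T\big(\sigma(E),\sigma(E^+)\big).\]
Moreover $T(a,q)\le C_Tq$ if $a>0$ and $q\le a/2$, where $C_T$ depends only on $\nu$ and $\lambda$.}

\pf Assume $q=\sigma(E^+)<a=\sigma(E)$.
Centre $E$ at the origin and let $\|\cdot\|$ be the norm with unit ball $E$.
The sets
\[A_k=\{2\ell_k-1<\|z\|\le2\ell_{k+1}-1\}\]
partition $E^c$.
Take $z_0\in E$, $z_1\in A_k$ and $t=1/\ell_k$.
The norm of $(1-t)z_0+tz_1$ exceeds $t(2\ell_k-1)-(1-t)=1$.
It is at most $t(2\ell_{k+1}-1)+(1-t)=\lambda$.
Thus $(1-t)E+tA_k\subset E^+$.
If $\sigma(A_k)>0$, Eq.~\eqref{BBL} gives $q>0$ and bounds $\sigma(A_k)$ by the $k$th summand of $T$.

For $q\le a/2$ this summand is at most $q\,\ell_k^{-\nu}(1-2^{-1/\nu})^{-\nu}$, or $2^{1-k}q$ if $\nu=\infty$.
The sum converges, since $\ell_k=k$ for $\lambda=3$ and $\ell_k$ grows geometrically for $\lambda>3$.\epf

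The bound does not depend on $D$. For log-concave signals and $\lambda=3$ it becomes
\begin{equation}\label{simple}
\sigma(E^c)\le\frac{aq}{a-q},
\end{equation}
with equality for $E=[-1,1]$ and a falling exponential on $[-1,\infty)$.

For the estimates of widths we take $\nu$ finite, which still includes all log-concave signals.
The symbols $c,C$ denote positive constants that may change from line to line.
They may depend on $D,\nu,\lambda,\alpha$ and on the parameters $\beta,\theta,\Gamma$ introduced below. Outside Theorem~3 they do not otherwise depend on the signal or the background.
For $S>0$ let $H=\sup s$, and
\[K_u=\{s>u\},\quad V_u=|K_u|,\quad M(u)=\int\min(s,u)\,dz .\]
For $0<u<H$ the set $K_u$ is convex, bounded and of positive volume.
Also $\sigma(K_u^c)\le M(u)$ and $M(u)\ge Su/H$.

\stmt{Lemma 2}{Let $0<v\le u<H/2$. Then:
(i) for each $t\ge1$ there is a convex set of volume $t^DV_u$ that contains $K_u$ and misses at most $Ct^{-\nu}uV_u$ of the signal;
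(ii) $uV_u\le M(u)\le CuV_u$;
(iii) $M(v)\le C(v/u)^{\nu/p}M(u)$.}

\pf Place the origin in the interior of $K_{2u}$, and let $\rho(z)=\inf\{t>0:z/t\in K_u\}$.
If $1<t<\rho(z)$ then $z/t\notin K_u$, and convexity gives
\[u^{-1/p}\le s(z/t)^{-1/p}\le(2u)^{-1/p}+s(z)^{-1/p}/t .\]
Therefore
\begin{equation}\label{radial}
s(z)\le Cu\,\rho(z)^{-p}\qquad\text{when }\rho(z)>1 .
\end{equation}
Since $|\{\rho\le t\}|=t^DV_u$, integrating over $\rho>t$ gives (i), and $t=1$ gives (ii).
Equation~\eqref{radial} also gives $V_v\le C(u/v)^{D/p}V_u$. Together with (ii) this proves (iii).\epf

We can now define the quantity that will be the optimal uncertainty.
Let $b$ be a known upper bound on the latent density of $\mu_0$, and let $Z^2=\int s^2dz/b$.
For a flat background, $Z$ is the local significance of the ideal matched filter.
For $Z>2$ define $h_0$ and $\Omega$ by
\begin{equation}\label{Omega}
\begin{gathered}
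\int\min(s,h_0)^2\,dz=b,\\
\Omega=\sqrt S+M\big(\max(h_0,\delta b)\big).
\end{gathered}
\end{equation}
The second term is the yield of the bottom layer of the bump that background fluctuations or mismodelling can hide.

Since $\min(s,H/2)\ge s/2$, we have $h_0<H/2$. Lemma~2(ii) then gives
\begin{equation}\label{hM}
c\,h_0M(h_0)\le h_0^2V_{h_0}\le b\le SH/Z^2 .
\end{equation}
Lemma~2(iii) with $u=H/3$ gives $M(v)\le CS(v/H)^{\nu/p}$, a bound that is trivial for $v>H/3$.
Using it at $v=\delta b$, and at $v=h_0$ to eliminate $h_0/H$ from Eq.~\eqref{hM}, we find
\begin{equation}\label{rate}
\frac\Omega S\le\frac1{\sqrt S}+C\,Z^{-2\nu/(D+2\nu)}+C\Big(\frac{\delta b}H\Big)^{\nu/p}.
\end{equation}
Lighter tails give smaller values. At large $Z$, $M(h_0)/S$ is of order $1/Z$ for a uniform profile, $(\log Z)^{D/4}/Z$ for a Gaussian, and $(\log Z)^{D/2}/Z$ for an exponential.

\section{Anomaly Detection and Signal Windows}

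\noindent We split the data and the template at random into a \emph{pilot} half and a \emph{measurement} half.
The halves are independent, and all intensities now refer to one of them.
In this section the pilot finds the excess and grows an ellipsoidal window around it.

\stmt{Lemma 3}{There is a countable family $\mathcal N$ of ellipsoids such that, for every ellipsoid $F$:
(i) some $E\in\mathcal N$ satisfies $F\subset E\subset4F$;
(ii) for $t\ge1$, at most $Ct^{D(D+3)}$ members $E$ satisfy both $E\subset tF$ and $F\subset tE$.
In addition, (iii) any two ellipsoids with $|E\cap F|\ge\kappa|E|$, $\kappa>0$, satisfy $E\subset(C/\kappa)F$.}

\pf Call $E$ and $F$ close if $E\subset2F$ and $F\subset2E$.
Take a maximal family with no two members close, and let $\mathcal N$ consist of their dilations by $2$.
For symmetric convex bodies, $E\subset F$ implies $2E\subset2F$. Indeed, if $e$ is the centre of $E$, then $e+2z=\frac32(e+z)-\frac12(e-z)$.
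Maximality now gives (i).

For (ii), choose coordinates in which $F$ is the unit ball.
Before dilation, each member in question has the form $e+AF$, with $|e|\le t$ and $A$ symmetric with eigenvalues in $[1/(2t),t]$.
Two such ellipsoids are close if $|e-e'|+\|A-A'\|\le1/(2t)$.
A volume count in the $D(D+3)/2$ parameters gives (ii).

For (iii), let $E$ be the unit ball and let $d$ be the shortest semi-axis of $F$.
Since $F$ lies in a slab of width $2d$, we have $d\ge c\kappa$.
Every point of $E$ is within distance $2$ of $F$, so $E\subset(1+2/d)F$.\epf

The search starts from a finite list $\mathcal L$ of ellipsoids, independent of both halves.
Fix $\beta\in(0,1/4)$ and put $\Delta=\log(6\,\#\mathcal L/\beta)$. There are two steps.

\emph{Seed.} Let $E_0$ maximise $[X(E)-r_\Delta(E)]/\sqrt{|E|}$ over $\mathcal L$.

\emph{Growth.} Call $E\in\mathcal N$ \emph{quiet} if
\begin{equation}
\begin{gathered}
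X(E^+)\le(2+2/\sqrt\beta)\,g(E),\\
g(E)=1+\sqrt{b|\lambda E|}+\delta b|\lambda E| .
\end{gathered}
\end{equation}
Let $\hat E$ be a quiet ellipsoid of least volume containing $E_0$, or $E_0$ itself if there is none.
By Lemma~3, only finitely many candidates lie below any given volume.

The list must contain one rough match to the signal. We measure the match by
\[Q(E)=\frac{\sigma(E)}S\cdot\frac{\sigma(E)}{H|E|},\]
in which both factors are at most one.
By John's theorem~\cite{John}, a convex body $K$ satisfies $F/D\subset K\subset F$ for some ellipsoid $F$.
Apply this to the closure of $K_{H/3}$. Since $\sigma(K_{H/3})\ge HV_{H/3}/3\ge cS$ by Lemma~2(ii), Lemma~3(i) gives a member of $\mathcal N$ with $Q\ge c$.
For example, suppose that the signal lies in the unit cube and $K_{H/3}$ contains a ball of radius $w_0\le1/2$.
It then suffices to list the members of $\mathcal N$ that meet the cube and have semi-axes in $[w_0,2D^{3/2}]$. This gives $\Delta\le C\log(1/w_0)$.

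\stmt{Proposition 2}{Let the signal be a $\nu$-bump, and let $\mathcal L$ contain an ellipsoid with $Q\ge\theta>0$. Suppose that
\begin{equation}\label{cond}
\min(S,Z^2)\ge C_0\Delta,\qquad H\ge C_0\,\delta b,
\end{equation}
with a sufficiently large constant $C_0$. Then, with probability at least $1-3\beta$,
\[\sigma(\hat E^c)+g(\hat E)\le C\,\Omega ,\]
where $C$ does not depend on $C_0$.}

Condition~\eqref{cond} says that the signal overcomes the trials factor and rises above the template error.
The trials factor does not appear in the conclusion.

\pf \emph{Step 1: the seed.}
With probability at least $1-\beta$, Eqs.~\eqref{dev} and \eqref{size} hold with $x=\Delta$ throughout $\mathcal L$.
Let $E_1\in\mathcal L$ have $Q\ge\theta$.
Then $\sigma(E_1)\ge\theta S$ and $|E_1|\le S/(\theta H)$, so $b|E_1|\le S^2/(\theta Z^2)$ by Eq.~\eqref{hM}.
Equations~\eqref{size} and \eqref{cond} give $r_\Delta(E_1)\le\sigma(E_1)/4$.
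The definition of the seed now gives
\[\frac{\sigma(E_0)}{\sqrt{|E_0|}}\ge\frac{X(E_1)-r_\Delta(E_1)}{\sqrt{|E_1|}}\ge\frac{\sigma(E_1)}{2\sqrt{|E_1|}},\]
and hence $Q(E_0)\ge\theta/4$.

\emph{Step 2: the relevant level set.}
Define $h_1$ by $M(h_1)=1$ and let $h=\max(h_0,\delta b,h_1)$.
Write $K=K_h$, $V=V_h$ and $M=M(h)$, so that $1\le M\le\Omega$.
For large $C_0$, Eq.~\eqref{rate} gives $M\le\theta S/8$, and therefore $h<H/2$.
We claim that
\begin{equation}\label{gV}
hV\le1+\sqrt{bV}+\delta bV\le3M .
\end{equation}
For the first inequality, $hV$ is at most $\sqrt{bV}$, $\delta bV$ or $1$ according as $h$ equals $h_0$, $\delta b$ or $h_1$.
For the second, use $\delta bV\le hV\le M$ and $bV\le V\int\min(s,h)^2\le VhM\le M^2$.

\emph{Step 3: a quiet window of the right size.}
By Lemma~2(i) and John's theorem, there is an ellipsoid $F\supset K$ with $|F|\le CV$ and $\sigma(F^c)\le hV$.
Any ellipsoid $E$ with $Q(E)\ge\theta/4$ has $\sigma(E)\ge2M$, and so
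\[|E\cap F|\ge\frac{\sigma(E\cap K)}H\ge\frac{\sigma(E)}{2H}\ge\frac\theta8|E| .\]
By Lemma~3(iii) and (i), a single non-random $E_*\in\mathcal N$ with $|E_*|\le CV$ contains $F$ and all such ellipsoids.
Equation~\eqref{gV} gives
\[\sigma(E_*^c)\le g(E_*)\le CM .\]
Thus $X(E_*^+)$ has mean at most $2g(E_*)$ and variance at most $g(E_*)+3g(E_*)^2\le4g(E_*)^2$.
By Chebyshev's inequality, $E_*$ is quiet with probability at least $1-\beta$.
When this and Step~1 hold, $\hat E$ is quiet and
\begin{equation}\label{cand}
|\hat E|\le|E_*|,\qquad \sigma(\hat E)\ge\theta S/4 .
\end{equation}
In particular $g(\hat E)\le CM$.

\emph{Step 4: counting windows that miss too much.}
For $L=1,2,4,\dots$, let $\mathcal N_L$ be the non-random set of $E\in\mathcal N$ that satisfy both conditions in Eq.~\eqref{cand} and
\[LM\le\sigma(E^c)<2LM .\]
Take $E\in\mathcal N_L$ and put $u=C_1L^{p/\nu}h$, with $C_1$ a large constant.
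If $u<H/2$, Lemma~2(iii) gives $M(u)\ge4LM$, and then
\[u\,|E\cap K|\ge M(u)-\sigma(E^c)-\sigma(K^c)\ge M .\]
If $u\ge H/2$, then $2u|E\cap K|\ge\sigma(E)-M\ge M$.
In both cases
\[|E\cap E_*|\ge\frac{hV}{2u}\ge cL^{-p/\nu}|E_*|\ge cL^{-p/\nu}|E| .\]
Applying Lemma~3(iii) in both directions, and then Lemma~3(ii), gives $\#\mathcal N_L\le CL^{D(D+3)p/\nu}$.

\emph{Step 5: these windows are not quiet.}
Every $E\in\mathcal N_L$ has $\sigma(E^+)\ge cLM$.
If $\sigma(E^+)\le\sigma(E)/2$, this is Lemma~1.
Otherwise $\sigma(E^+)>\theta S/8\ge\theta LM/8$.
The bias of $X(E^+)$ and the threshold for being quiet are both at most $CM$.
Its variance is at most $2LM+3g(E)^2\le CLM^2$.
For $L\ge L_0$, with $L_0$ a large constant, Bernstein's inequality therefore shows that $E$ is quiet with probability at most $e^{-cL}$.
Increase $L_0$, taken to be a power of two, until
\[\sum_{L\ge L_0}CL^{D(D+3)p/\nu}e^{-cL}\le\beta .\]
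Outside a further event of probability $\beta$, we then have $\sigma(\hat E^c)<L_0M$.\epf

\section{Latent Space Characterisation}

\noindent We now turn to the measurement half.
Let $E$ be any window chosen independently of it, by the procedure above or in any other way.
Put $x=\log(8/\alpha)$ and $r=r_x$, and define
\begin{equation}
\begin{gathered}
\hat\Sigma(t)=X(E\cap\{\mathcal O\le t\}),\qquad \hat a=X(E)-r(E),\\
\hat q=\max\{0,X(E^+)+r(E^+)\},\qquad \hat T=T(\hat a,\hat q).
\end{gathered}
\end{equation}

\stmt{Theorem 1 (coverage)}{Let $0<\nu\le\infty$. For every $\nu$-bump, every background obeying Eq.~\eqref{tol} and every observable, with probability at least $1-\alpha$,
\begin{equation}\label{band}
\hat\Sigma(t)-r(E)\le\Sigma(t)\le\hat\Sigma(t)+r(E)+\hat T
\end{equation}
for all $t\le\infty$. The width is $W=2r(E)+\hat T$. For $x'\ge x$ let
\[\omega=\sigma(E^c)+\sqrt{x'\big(S+\mu_0(\lambda E)\big)}+x'+\delta\mu_0(\lambda E).\]
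If $\omega\le cS$, then $W\le C\omega$ with probability at least $1-12e^{-x'}$. Here $c$ and $C$ depend only on $\nu$ and $\lambda$.}

\pf Condition on $E$. Equation~\eqref{dev} holds for both $E$ and $E^+$ with probability at least $1-8e^{-x}=1-\alpha$.
Then $\hat a\le\sigma(E)$ and $\hat q\ge\sigma(E^+)$.
Lemma~1 and the monotonicity of $T$ give $\sigma(E^c)\le\hat T$.
The signal outside $E$ contributes between $0$ and $\sigma(E^c)$ to $\Sigma(t)$, which proves Eq.~\eqref{band}.

For the width, apply Eqs.~\eqref{dev} and \eqref{size} at $x'$ to both regions, and note that $r_x\le r_{x'}$.
This gives $r(E)\le C\omega$, $\hat q\le C\omega$ and $\hat a\ge S-C\omega$.
For small $c$ we have $\hat q\le\hat a/2$, so $\hat T\le C_T\hat q$.\epf

Only the background in $\lambda E$ enters the width.
On the event used for coverage, and when $\hat a>0$, the signal efficiency of the window is at least $\hat a/(\hat a+\hat T)$.
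The normalised distribution then satisfies
\begin{equation}\label{cdf}
\sup_t\left|\frac{\hat\Sigma(t)}{X(E)}-\frac{\Sigma(t)}S\right|\le\frac W{X(E)} .
\end{equation}
To see this, put $e_t=\Sigma(t)-\hat\Sigma(t)$.
The difference equals $[e_\infty\Sigma(t)/S-e_t]/X(E)$, and both terms in the bracket lie in $[-r(E),r(E)+\hat T]$.
Inverting Eq.~\eqref{cdf} gives intervals for all quantiles, including the medians studied in Ref.~\cite{BDKS}.
The latent space need not encode $\mathcal O$, whose distribution may be discrete or have many peaks.

The constants in Eq.~\eqref{band} are explicit. As an arithmetic illustration, take $\nu=\tau=\infty$, $\lambda=3$, $\delta=0$ and $\alpha=0.05$.
Suppose that, of $B=10^6$ background events, $500$ are expected in the window and $1000$ in the shell.
Hypothetical observed counts of $1500$ and $1000$ give $r(E)\simeq130$, $\hat q\simeq108$ and $\hat T\simeq123$.
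The result is $869\le S\le1254$, with an efficiency above $87\%$, at $S/B\simeq0.1\%$.
An unbiased estimator in Proposition~1 has a standard deviation of at least $1000$.

We next show that the window $\hat E$ cannot be improved by more than a constant factor.
The lower bound assumes that, for some $\Gamma\ge1$,
\begin{equation}\label{flat}
\mu=\mu_0,\qquad \sigma(dy)\le\Gamma\,\frac{s(z(y))}b\,\mu(dy).
\end{equation}
The inequality holds if the latent background density is at least $b/\Gamma$ wherever $s>0$, and either $z$ carries all the discriminating information or the competing method sees only $z$.

\stmt{Theorem 2 (optimal width)}{(a) Under the hypotheses of Proposition~2, the band built on $\hat E$ has $W\le C\Omega$ with probability at least $1-4\beta$.

(b) Take any interval for $S$, computed from both halves, with coverage $1-\alpha$ for all $\nu$-bumps and all backgrounds obeying Eq.~\eqref{tol}. At every $\nu$-bump with $Z>2$ and $S\ge1$ that obeys Eq.~\eqref{flat}, its length is at least $c\Omega$ with probability at least $1-3\alpha$.}

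\pf (a) Choose a constant $x'\ge x$ with $12e^{-x'}\le\beta$.
On the event of Proposition~2 we have $\omega\le C\Omega$.
By Eq.~\eqref{rate} this is at most $cS$ when $C_0$ is large, so Theorem~1 applies.

(b) First, $(s-v)_+$ is a $\nu$-bump for every $v\ge0$.
Indeed $(s-v)_+^{-1/p}=\psi(s^{-1/p})$, where $\psi(t)=t(1-vt^p)^{-1/p}$ if $vt^p<1$ and $\psi=\infty$ otherwise.
The derivative $\psi'(t)=(1-vt^p)^{-1-1/p}$ is positive and non-decreasing, so the composition is convex.

We compare $\sigma$ with three bumps of the form $(1-\varphi(z))\sigma$.
With the background unchanged, Eq.~\eqref{chi} for the two halves together reads
\[\chi=2\int\varphi^2\,\frac{d\sigma}{d(\mu+\sigma)}\,d\sigma .\]
The constant $\varphi=\alpha/\sqrt{2S}$ gives $\chi\le\alpha^2$ and lowers the yield by $\alpha\sqrt{S/2}$.

Next take $\varphi=\min(s,\kappa h_0)/s$ with $0<\kappa<1$. By Eqs.~\eqref{flat} and \eqref{hM},
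\[\chi\le\frac{2\Gamma}b\int\min(s,\kappa h_0)^2\le\frac{2\Gamma\kappa}b\,h_0M(h_0)\le C\kappa .\]
A small constant $\kappa$ gives $\chi\le\alpha^2$. The yield falls by $M(\kappa h_0)\ge\kappa M(h_0)$.

Finally take $\varphi=\min(s,\delta b/\Gamma)/s$ and add the removed signal $\varphi\sigma$ to the background.
Equation~\eqref{flat} gives $\varphi\sigma\le\delta\mu_0$, so Eq.~\eqref{tol} still holds.
The law of the data is unchanged, while the yield falls by at least $M(\delta b)/\Gamma$.

One of the three changes is at least $c\Omega$, and the two-point argument completes the proof.\epf

Part (b) uses coverage only at the true configuration and one alternative.
Our band therefore matches, up to a constant, an analyst who is told that one of these two is correct.
In particular, one may protect against heavy tails by choosing a small $\nu$ and still obtain the Gaussian rate when the signal is Gaussian.

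It remains to determine how weak the signal can be.
Take a known flat background of $B\to\infty$ events on $[0,1]^D$, so that $\delta=0$ and $\tau=\infty$.
Intensities now refer to the whole dataset. On the cube let
\begin{equation}
s_\zeta(z)=\frac A{w^D}\,f\Big(\frac{z-\zeta}w\Big),\qquad w^D=B^{-\gamma}.
\end{equation}
Here $\zeta\in[\frac14,\frac34]^D$, the exponent $0<\gamma<1$ is fixed, and $f$ is a fixed $\nu$-bump of unit mass.
Up to factors $1+o(1)$, we have $S=A$ and $Z=A\|f\|_2/\sqrt{Bw^D}$.

\stmt{Theorem 3 (threshold)}{Let $Z_c=\sqrt{2\gamma\log B}$ and $0<\epsilon<1$.

(a) If $Z\le(1-\epsilon)Z_c$, every level-$\alpha$ test of the background hypothesis based on the latent coordinates has power at most $\alpha+o(1)$ for some $\zeta$, even if $f$, $w$ and $A$ are known.

(b) There is a band with the coverage of Theorem~1, using no knowledge of $f$, $w$, $A$ or $\zeta$, such that $Z\ge(1+\epsilon)Z_c$ implies
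\[W/S=O\big((\log B)^{-\nu/(D+2\nu)}\big)\]
with probability at least $1-4\beta-o(1)$.}

\pf (a) We use the standard truncated second moment method.
Restrict $\zeta$ to a grid of spacing $w\log B$, which has $n=B^{\gamma-o(1)}$ points.
Let $L_\zeta$ be the likelihood ratio to the background and put $\xi=s_\zeta/B$.
Under the signal, $\log L_\zeta$ has mean and variance
\begin{align*}
B\int[(1+\xi)\log(1+\xi)-\xi]&\le Z^2/2,\\
B\int(1+\xi)\log^2(1+\xi)&\le Z^2 .
\end{align*}
Hence $L_\zeta\le B^{(1-\epsilon)\gamma}$ with probability tending to one, uniformly in $\zeta$.

Equation~\eqref{radial} gives $f(z)\le C(1+|z|)^{-p}$.
For distinct grid points this implies $\int s_\zeta s_{\zeta'}/B\le CZ^2(\log B)^{-p}$, which tends to zero because $p>1$.
Under the background, therefore,
\[\mathbb E_0L_\zeta L_{\zeta'}=\exp\Big(\int s_\zeta s_{\zeta'}/B\Big)=1+o(1).\]
Let $\tilde L=n^{-1}\sum_\zeta L_\zeta\,\mathbf 1\{L_\zeta\le B^{(1-\epsilon)\gamma}\}$.
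Then $\mathbb E_0\tilde L\to1$ and $\mathbb E_0\tilde L^2\le B^{(1-\epsilon)\gamma}/n+1+o(1)\to1$.
The untruncated average is at least $\tilde L$ and has mean one, so it tends to one in $L^1$.
The power averaged over the grid is thus at most $\alpha+o(1)$.

(b) Choose $\eta>0$ with
\begin{equation}\label{eta}
(1-\eta)^{3/2}-\eta>(1+\epsilon)^{-1}.
\end{equation}
We use a fraction $1-\eta$ of the data to build a short list $\mathcal L$, and divide the rest equally between pilot and measurement.

Let $\phi_1,\phi_2,\dots$ be bounded, compactly supported functions that are dense in the unit sphere of $L^2(\mathbb R^D)$.
For $v\in2^{-k}\mathbb Z^D\cap[0,1]^D$ put $\phi_{jkv}(z)=2^{kD/2}\phi_j(2^k(z-v))$ and
\[Y_{jkv}=\frac1{\sqrt{(1-\eta)B}}\int\phi_{jkv}\,dX .\]
Let $\hat v_{jk}$ maximise $Y_{jkv}$ over $v$.
The list consists of the balls with centre $\hat v_{jk}$ and radius $2^{-i}$, for $1\le i,j,k\le\log_2B$.
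Thus $\Delta=O(\log\log B)$.

Fix $k$ with $1\le2^kw<2$, and let $v_0$ be a grid point nearest to $\zeta$.
Bounded translations of $f$, dilated by factors in $[1,2]$, form a compact subset of $L^2$.
So for large $B$ some $j$, bounded in terms of $f$ and $\eta$, satisfies
\[\mathbb EY_{jkv_0}\ge(1-\eta)^{3/2}Z .\]
Since $f\in L^2$ and $\phi_j$ has compact support, there is a constant $J$ such that $\mathbb EY_{jkv}\le\eta Z$ whenever $|v-\zeta|>Jw$.

Put $\iota=B^{-(1-\gamma)/2}$.
The weights in $Y_{jkv}$ are $O(\iota)$, and by Cauchy--Schwarz its variance is at most $1+O(\iota Z)$.
There are $O(B^\gamma)$ grid points.
Bernstein's inequality with $x=\gamma\log B+\log\log B$ shows that, with probability tending to one,
\[\max_{|v-\zeta|>Jw}Y_{jkv}\le\eta Z+Z_c+o(Z).\]
Chebyshev's inequality gives $Y_{jkv_0}\ge(1-\eta)^{3/2}Z-o(Z)$ with probability tending to one.
By Eq.~\eqref{eta}, we then have $|\hat v_{jk}-\zeta|\le Jw$.

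On this event $\mathcal L$ contains a ball of radius $O(w)$ holding half of the signal.
Its quality $Q$ is bounded below by a constant $\theta(f,\epsilon)>0$, which the procedure does not need to know.
In the two remaining samples, $Z^2$ and $S$ are reduced only by the factor $\eta/2$.
Both are at least of order $\log B\gg\Delta$, so Eq.~\eqref{cond} holds.
Theorem~2(a) and Eq.~\eqref{rate} give the relative width, and multiplying the band by $2/\eta$ converts it to the full dataset.\epf

The yield and the distribution of any observable can thus be measured down to
\begin{equation}
\frac SB=\frac{\sqrt{2\gamma\log B}}{\|f\|_2}\,B^{-(1+\gamma)/2},
\end{equation}
and below this value the signal cannot be detected in latent space.
The methods covered by Proposition~1 need $S/B\gg B^{-1/2}$.
The gain in reach is a factor of order $B^{\gamma/2}/\sqrt{\log B}$.

These results have limitations.
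The shape assumption is a physical input. By the proof of Proposition~1, the data cannot exclude a diffuse extra component much smaller than $\sqrt B$.
The assumption can be relaxed to $\tilde s\le s\le\Lambda\tilde s$, with $\tilde s$ an unknown $\nu$-bump, which allows several peaks.
Applying Lemma~1 to $\tilde s$ shows that coverage then holds with $\hat T=\Lambda\,T(\hat a/\Lambda,\hat q)$.
The lower edge of Eq.~\eqref{band} needs no shape assumption.
Optimality is proved only under Eq.~\eqref{flat}, and the constants in Theorem~2 depend on $D$ and have not been optimised.
We have made no numerical study, and we claim no improvement in the tagging performance of a particular network.

\section{Outlook}

\noindent We have turned the latent space characterisation of an anomaly into a measurement.
Counts in a window and its shell bound the signal that the window misses, and so give confidence bands for the total yield and for any spectrum.
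For signals that form a bump over an approximately flat latent background, a data-driven window gives these bands the optimal width up to a constant.
For a known flat background, they become informative as soon as the signal can be discovered.
Within this model, this answers the questions of Ref.~\cite{BDKS} on weaker signals, reconstruction accuracy and signal windows.
Natural next steps are (1) to test on the LHC Olympics data how well trained encoders satisfy the shape assumption, (2) to find optimal windows for backgrounds that vary steeply across the bump, and (3) to treat several separated bumps and negative interference.

\end{document}
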